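\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\til}{\widetilde}
\newcommand{\one}{\mathbf 1}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Second-order approximations of the connection Laplacian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator of Burago, Ivanov, Kurylev and Lu that averages sections of a vector bundle over balls of radius $\rho$. We prove that its eigenvalues approximate those of the connection Laplacian with an error of the optimal order $\rho^2$, assuming on the base manifold only lower bounds on the Ricci curvature and the injectivity radius. For non-collapsed manifolds the convergence remains uniform without the injectivity radius bound. For the graph connection Laplacian on an arbitrary $\ep$-net, we improve the error from $\rho+\ep/\rho$ to $\rho^2+(\ep/\rho)^{2n/(n+1)}$, and to the optimal $\rho^2+(\ep/\rho)^2$ for a Lipschitz edge weight.
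\end{abstract}

\maketitle

\section{Introduction}

This paper continues the work of Burago, Ivanov, Kurylev and Lu \cite{BIKL}, who approximated the spectrum of the connection Laplacian by the spectra of an averaging operator and of a graph operator. Their results extend the scalar theory of \cite{BIK1,BIK2}. They assume two-sided sectional curvature bounds, and the error is of first order in the averaging radius unless the connection is flat. Here we find the true order of the error and weaken the assumptions.

More is known for functions. Lebeau and Michel \cite{LM} obtained a second-order rate for the ball walk on a fixed smooth manifold. Bhattacharya and Maity \cite{BM} proved a first-order estimate for graphs under two-sided Ricci bounds and an injectivity radius bound. Inagaki \cite{In} treated random graphs on non-collapsed manifolds with a lower Ricci bound, with an error expressed through volumes of small balls. For random samples see also \cite{BP,CG,GLV} and, in the case of bundles, \cite{SW}. The rates in those works rely on independence, whereas our nets are arbitrary.

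\medskip
Let $M^n$ be a closed connected Riemannian manifold, and let $E$ be a Euclidean or Hermitian vector bundle over $M$ with a compatible connection $\nabla$. Throughout, we assume that the curvature $R$ of $\nabla$ satisfies $|R(v,w)e|\le K_E|v||w||e|$. For $y$ outside the cut locus of $x$, let $P_{xy}:E_y\to E_x$ be the parallel transport along the minimizing geodesic. For any $\rho>0$, the \emph{$\rho$-connection Laplacian} is
$$
 \Delta^\rho u(x)=2\kappa_\rho\int_{B_\rho(x)}\big(u(x)-P_{xy}u(y)\big)\,dy,
 \qquad \kappa_\rho=\frac{n+2}{\nu_n\rho^{n+2}},
$$
where $\nu_n$ is the volume of the Euclidean unit ball. Let $\la_1\le\la_2\le\cdots$ be the eigenvalues of $\Delta=\nabla^*\nabla$. As in \cite{BIKL}, $\til\la_k$ denotes the $k$-th min-max value of $\Delta^\rho$; it is the $k$-th eigenvalue whenever it lies below the essential spectrum. We write $r_{inj}\le r_{conj}$ for the injectivity and conjugate radii of $M$, and
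$$
 \eta(\rho)=\sup_{x\in M}\Big(1-\frac{\vol B_\rho(x)}{\nu_n\rho^n}\Big)_+ .
$$

\begin{theorem}\label{t:main}
Suppose that $\Ric\ge-K$, where $K\ge0$, and that $K\rho^2\le1$. Then for every $k\ge1$,
$$
 -C_n\Big(\omega\la_k+\rho^2\big(\la_k^2+K\la_k+K_E^2\big)\Big)\ \le\ \til\la_k-\la_k\ \le\ C_nK\rho^2\la_k ,
$$
where $C_n$ depends only on $n$, and $\omega$ can be chosen in either of the following ways:
\begin{enumerate}
\item[(a)] $\omega=\eta(\rho)$;
\item[(b)] $\omega=\rho^2/r_{conj}^2$, provided that $\rho\le r_{inj}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $|\sec|\le K_M$, $\rho<r_{inj}$ and $K_M\rho^2$ is small. For $\til\la_k\le\sigma_n\rho^{-2}$, Theorem 1 of \cite{BIKL} gives
$$
 |\til\la_k^{1/2}-\la_k^{1/2}|\le(C_nK_M+\la_k)\la_k^{1/2}\rho^2+C_nK_E\rho .
$$
The resulting bound on $|\til\la_k-\la_k|$ contains the first-order term $K_E\la_k^{1/2}\rho$. Since $r_{conj}\ge\pi K_M^{-1/2}$, part (b) gives instead
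$$
 |\til\la_k-\la_k|\le C_n\rho^2(\la_k^2+K_M\la_k+K_E^2)\qquad\text{for all }k .
$$
This implies the previous estimate up to the values of the constants.
\end{remark}

\begin{remark}
Theorem \ref{t:main} is sharp. In Section \ref{sec:sharp} we compute the limit of $\rho^{-2}(\til\la_k-\la_k)$, and show for $n\ge3$ that each of the four error terms is necessary.
\end{remark}

On manifolds that approximate a cone point, $\eta(\rho)$ is not uniformly small. The convergence is nevertheless uniform as long as there is no collapse.

\begin{theorem}\label{t:noncollapsed}
Given $n,K,K_E,d_0,v_0,\Lambda_0$ and $\delta>0$, there is $\rho_0>0$ with the following property. If $\Ric\ge-K$, $\operatorname{diam}M\le d_0$ and $\vol M\ge v_0>0$, then $|\til\la_k-\la_k|\le\delta$ whenever $\rho<\rho_0$ and $\la_k\le\Lambda_0$.
\end{theorem}

The volume bound cannot be removed. We do not obtain an explicit rate in this generality.

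\smallskip
Next we consider graphs, in the setting of \cite{BIK1,BIKL}.

\begin{definition}\label{d:graph}
An \emph{$\ep$-discretization} $\Gamma$ of $M$ consists of points $x_1,\dots,x_N$ and a Borel partition of $M$ into sets $V_i\subset B_\ep(x_i)$ with volumes $\mu_i>0$. For a weight function $W$, put
$$
 \Delta_\Gamma\bar u(x_i)=2\sum_jW\big(d(x_i,x_j)\big)\,\mu_j\big(\bar u(x_i)-P_{x_ix_j}\bar u(x_j)\big).
$$
We use the \emph{cutoff weight} $W(t)=\kappa_\rho\one_{t<\rho}$ and the \emph{averaged weight} $W(t)=\frac2\rho\int_{\rho/2}^\rho\kappa_r\one_{t<r}\,dr$. The eigenvalues of $\Delta_\Gamma$ are denoted by $\til\la_k(\Gamma)$.
\end{definition}

The cutoff weight gives exactly the graph connection Laplacian of \cite{BIKL}.

\begin{theorem}\label{t:graph}
There are $c_n,C_n>0$ such that the following holds. Suppose that $|\sec|\le K_M$, $K_M\rho^2\le c_n$, $\rho<r_{inj}/2$ and $\ep<\rho/4$. Then for every $k\le N\operatorname{rank}E$,
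$$
 |\til\la_k(\Gamma)-\la_k|\le C_n\Big(\Big(\frac\ep\rho\Big)^{\alpha}\la_k+\rho^2\big(\la_k^2+K_M\la_k+K_E^2\big)\Big),
$$
where $\alpha=\frac{2n}{n+1}$ for the cutoff weight and $\alpha=2$ for the averaged weight.
\end{theorem}

The error in \cite[Theorem 2]{BIKL}, as in the scalar results \cite{BIK1,BM}, is $O(\rho+\ep/\rho)$, which is at best $O(\ep^{1/2})$. With the best choice of $\rho$, Theorem \ref{t:graph} gives $O(\ep^{2n/(2n+1)})$ for the same operator and $O(\ep)$ for the averaged weight. The exponent $\alpha=2$ is optimal for the averaged weight in every dimension. For the cutoff weight we show that no exponent above $\min\{2,\frac{n+1}2\}$ is possible. Thus our exponent is optimal for $n=1$, but we do not determine the optimal one for $n\ge2$.

\medskip
Section \ref{sec:general} contains a general criterion for lower eigenvalue bounds. In Section \ref{sec:smooth} we verify it by means of the geodesic flow and prove Theorems \ref{t:main} and \ref{t:noncollapsed}. Combining the geodesic flow with the Bochner formula is an idea from the theory of hypocoercivity \cite{DMS,EL}. Theorem \ref{t:graph} is proved in Section \ref{sec:graph}, and Section \ref{sec:sharp} gives the examples.

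\section{General setup}\label{sec:general}

Complexification does not change the spectra, so we assume that $E$ is Hermitian. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$, and $\|\cdot\|$ is an $L^2$-norm. We assume that $\Ric\ge-K$. For a bounded nonnegative quadratic form $D$ on $L^2=L^2(M,E)$, set
$$
 \la_k(D)=\inf_{\dim L=k}\ \sup_{u\in L\setminus\{0\}}D(u)/\|u\|^2 .
$$
For $s>0$, let $G_s=\Delta(1+s\Delta)^{-1}$. Every $k$-dimensional subspace contains a unit section $u$ orthogonal to the first $k-1$ eigensections of $\Delta$. For this $u$,
\begin{equation}\label{e:G}
 \langle G_su,u\rangle\ge\frac{\la_k}{1+s\la_k}\ge\la_k-s\la_k^2 .
\end{equation}

We need the integrated Bochner formula, in a form that involves no derivatives of $R$.

\begin{lemma}\label{l:bochner}
Every $\phi\in H^2(M,E)$ satisfies
$\|\nabla^2\phi\|^2\le C\big(\|\Delta\phi\|^2+K\|\nabla\phi\|^2+K_E^2\|\phi\|^2\big)$.
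\end{lemma}

\begin{proof}
Assume that $\phi$ is smooth, and sum over repeated indices of an orthonormal frame. Write $\nabla_a\nabla_b\phi=\Sigma_{ab}+\frac12R_{ab}\phi$ with $\Sigma$ symmetric. The Ricci identity gives
$$
 \nabla_b\nabla_a\nabla_b\phi=-\nabla_a\Delta\phi+\Ric_{ab}\nabla_b\phi+R_{ba}\nabla_b\phi .
$$
Multiplying by $\nabla_a\phi$ and integrating by parts, we get
\begin{equation}\label{e:bochner}
 \|\Sigma\|^2-\tfrac14\sum_{a,b}\|R_{ab}\phi\|^2
 =\|\Delta\phi\|^2-\int_M\big\langle(\Ric_{ab}+R_{ba})\nabla_b\phi,\nabla_a\phi\big\rangle .
\end{equation}
The right-hand side is at most $\|\Delta\phi\|^2+(K+nK_E)\|\nabla\phi\|^2$. It remains to note that $K_E\|\nabla\phi\|^2\le K_E\|\phi\|\|\Delta\phi\|\le K_E^2\|\phi\|^2+\|\Delta\phi\|^2$.
\end{proof}

\begin{lemma}\label{l:criterion}
For every $C_0\ge1$ there are $C_*,\eta_0>0$, depending only on $n$ and $C_0$, with the following property. Let $\omega\ge0$, and suppose that for all $\phi\in H^2$ and $h\in L^2$,
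\begin{equation}\label{e:criterion}
 D(\phi+h)\ge(1-\omega)\|\nabla\phi\|^2+2\Re\langle h,\Delta\phi\rangle-C_0\rho^2\|\nabla^2\phi\|^2-\eta_0\rho^{-2}\|h\|^2 .
\end{equation}
Then for all $u\in L^2$ and all $k$,
\begin{align}
 D(u)&\ge(1-\omega-C_*K\rho^2)\langle G_{C_*\rho^2}u,u\rangle-C_*K_E^2\rho^2\|u\|^2,\label{e:formbound}\\
 \la_k(D)&\ge\la_k-\omega\la_k-C_*\rho^2(\la_k^2+K\la_k+K_E^2).\label{e:eigenbound}
\end{align}
\end{lemma}

\begin{proof}
Let $C\ge1$ be the constant of Lemma \ref{l:bochner}. Put $C_*=2CC_0$, $\eta_0=1/(2C_*)$ and $s=C_*\rho^2$. Apply \eqref{e:criterion} to $\phi=(1+s\Delta)^{-1}u$ and $h=u-\phi=s\Delta\phi$, and use Lemma \ref{l:bochner}. The total coefficient of $\|\Delta\phi\|^2$ is $2s-\frac s2-\frac s2=s$, and $\|\phi\|\le\|u\|$. Hence
$$
 D(u)\ge(1-\omega-Ks)\|\nabla\phi\|^2+s\|\Delta\phi\|^2-K_E^2s\|u\|^2 .
$$
Since $\|\nabla\phi\|^2+s\|\Delta\phi\|^2=\langle G_su,u\rangle$, this gives \eqref{e:formbound}. If $\omega+Ks<1$, then \eqref{e:eigenbound} follows from \eqref{e:G}. Otherwise it follows from $D\ge0$.
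\end{proof}

\section{Smooth connections under a lower Ricci bound}\label{sec:smooth}

In this section $K\rho^2\le1$.

\subsection{Preparations and notation}

Equip the unit sphere bundle $SM$ with the Liouville measure $dx\,d\theta$, where $d\theta$ is the uniform probability measure on $S_xM$. Let $\mathcal H$ be the space of $L^2$-sections of the pull-back of $E$ to $SM$. It contains $L^2(M,E)$ isometrically, as the sections independent of $\theta$.

Let $\gamma$ be the geodesic with initial data $(x,\theta)$. For $f\in\mathcal H$, define $U_tf(x,\theta)$ as the parallel transport of $f(\gamma(t),\dot\gamma(t))$ back along $\gamma$. By Liouville's theorem, $U_t=e^{itA}$ is a unitary group on $\mathcal H$. For $\phi\in H^2(M,E)$ we have $iA\phi=\nabla_\theta\phi$ and $-A^2\phi=\nabla^2_{\theta,\theta}\phi$. Therefore
\begin{equation}\label{e:lift}
 n\|A\phi\|^2=\|\nabla\phi\|^2,\qquad\|A^2\phi\|\le\|\nabla^2\phi\|,\qquad
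 n\langle u,A^2\phi\rangle=\langle u,\Delta\phi\rangle\quad\text{for }u\in L^2(M,E),
\end{equation}
and Taylor's formula gives
\begin{equation}\label{e:taylor}
 \|U_t\phi-\phi-t\nabla_\theta\phi\|\le\tfrac12t^2\|\nabla^2\phi\| .
\end{equation}

For a bounded function $w(x,\theta,t)$, define a form on $L^2(M,E)$ by
$$
 D_w(u)=\frac{n(n+2)}{\rho^{n+2}}\int_0^\rho\int_{SM}w\,|U_tu-u|^2\,t^{n-1}\,dx\,d\theta\,dt .
$$
The associated sesquilinear form is denoted by $D_w(\cdot,\cdot)$. We call $w$ \emph{symmetric} if it is invariant under the measure-preserving reversal $(x,\theta,t)\mapsto(\gamma(t),-\dot\gamma(t),t)$.

Let $J(x,\theta,t)$ be the Jacobian of $\exp_x$ at $t\theta$ if $t$ is less than the cut time, and zero otherwise. It is classical that $J$ is symmetric \cite[Chapter 6]{Be}, and Bishop's inequality gives
\begin{equation}\label{e:bishop}
 0\le J\le1+CK\rho^2\qquad\text{for }t\le\rho .
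\end{equation}
Write $\Gamma_{xy}(u)=u(x)-P_{xy}u(y)$. Symmetrizing in $x,y$ and passing to polar coordinates, we get
$$
 \langle\Delta^\rho u,u\rangle=\kappa_\rho\iint_{d(x,y)<\rho}|\Gamma_{xy}(u)|^2\,dx\,dy=D_J(u).
$$
Thus $\til\la_k=\la_k(D_J)$. We first study the form $D_1$, which is a function of $A$.

\begin{lemma}\label{l:D1}
For $\phi\in H^2$ and $h\in L^2$,
\begin{gather}
 0\le\|\nabla\phi\|^2-D_1(\phi)\le C\rho^2\|\nabla^2\phi\|^2,\qquad D_1(h)\le C\rho^{-2}\|h\|^2,\label{e:D1a}\\
 |D_1(h,\phi)-\langle h,\Delta\phi\rangle|\le C\rho\,D_1(h)^{1/2}\|\nabla^2\phi\|,\label{e:D1b}\\
 D_1(\phi+h)\ge\|\nabla\phi\|^2+2\Re\langle h,\Delta\phi\rangle-C\rho^2\|\nabla^2\phi\|^2 .\label{e:D1c}
\end{gather}
\end{lemma}

\begin{proof}
By the spectral theorem, $D_1(h,\phi)=\langle h,m(A)\phi\rangle$, where
$$
 m(\xi)=\frac{2n(n+2)}{\rho^{n+2}}\int_0^\rho(1-\cos t\xi)\,t^{n-1}\,dt .
$$
Taylor's formula gives $0\le n\xi^2-m(\xi)\le C\xi^2\min\{1,\rho^2\xi^2\}$, and clearly $m\le C\rho^{-2}$. Together with \eqref{e:lift}, this proves \eqref{e:D1a}.

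The function $\rho^2m(\xi)$ depends only on $\rho\xi$, is positive for $\xi\ne0$, and tends to $2(n+2)$ at infinity. Hence $m(\xi)\ge c\min\{\xi^2,\rho^{-2}\}$, and so
$$
 |n\xi^2-m(\xi)|\le C\rho\,m(\xi)^{1/2}\,\xi^2 .
$$
By the Cauchy--Schwarz inequality,
$$
 |\langle h,(nA^2-m(A))\phi\rangle|\le C\rho\,\|m(A)^{1/2}h\|\,\|A^2\phi\| ,
$$
which gives \eqref{e:D1b}. For \eqref{e:D1c}, expand $D_1(\phi+h)=D_1(\phi)+2\Re D_1(h,\phi)+D_1(h)$. Then apply \eqref{e:D1a} and \eqref{e:D1b}, and absorb the error in \eqref{e:D1b} by the term $D_1(h)$.
\end{proof}

\subsection{Upper bound for $\til\la_k$}

This step is the same as in \cite{BIK1,BIKL}.

\begin{proposition}\label{p:upper}
For every $k$, we have $\til\la_k\le(1+CK\rho^2)\la_k$.
\end{proposition}

\begin{proof}
By \eqref{e:bishop} and \eqref{e:D1a}, $D_J(\phi)\le(1+CK\rho^2)\|\nabla\phi\|^2$. Apply this on the span of the first $k$ eigensections of $\Delta$.
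\end{proof}

\subsection{Lower bound for $\til\la_k$}

For a symmetric function $b$ with values in $[0,1]$, define
$$
 \beta_b(x)=\frac n{\rho^n}\int_0^\rho\!\int_{S_xM}b\,t^{n-1}\,d\theta\,dt,\qquad
 F_b(\phi)=\frac n{\rho^n}\int_0^\rho\!\int_{SM}b\,|\nabla_\theta\phi|^2\,t^{n-1}\,dx\,d\theta\,dt .
$$
From \eqref{e:taylor} we get
\begin{equation}\label{e:Db}
 D_b(\phi)\le CF_b(\phi)+C\rho^2\|\nabla^2\phi\|^2,\qquad F_b(\phi)\le\int_M\beta_b|\nabla\phi|^2 .
\end{equation}

\begin{proposition}\label{p:lower}
For every $C_1\ge0$ there is $\eta_1=\eta_1(n,C_1)>0$ such that the following holds. Suppose that $\beta_b\le\eta_1$ and that
$F_b(\phi)\le\omega\|\nabla\phi\|^2+C_1\rho^2\|\nabla^2\phi\|^2$ for all $\phi\in H^2$. Then $D_{1-b}$ satisfies \eqref{e:formbound} and \eqref{e:eigenbound}, with $C\omega$ in place of $\omega$ and with $C_*=C_*(n,C_1)$.
\end{proposition}

\begin{proof}
Since $|U_th-h|^2\le2|h(x)|^2+2|h(\gamma(t))|^2$ and $b$ is symmetric, we have $D_b(h)\le C\eta_1\rho^{-2}\|h\|^2$. Also,
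$$
 D_{1-b}(\phi+h)\ge D_1(\phi+h)-2D_b(\phi)-2D_b(h).
$$
By \eqref{e:D1c} and \eqref{e:Db}, the hypothesis of Lemma \ref{l:criterion} holds with $C_0=C(1+C_1)$, once $\eta_1$ is small enough.
\end{proof}

For the rest of this section we fix $b=(1-J)_+$. It is symmetric, and $D_J\ge D_{1-b}$. Since $b=(1-J)+(J-1)_+$, inequality \eqref{e:bishop} gives
\begin{equation}\label{e:beta}
 \beta_b(x)\le1-\frac{\vol B_\rho(x)}{\nu_n\rho^n}+CK\rho^2 .
\end{equation}
For part (b) of Theorem \ref{t:main}, we show that $b$ is of order $\rho$ pointwise and of order $\rho^2$ on average along every geodesic. The determinant inequality below goes back to Berger \cite[Appendix D]{Be}.

\begin{lemma}\label{l:conj}
Let $\ell$ be a finite number with $\ell\le\min\{r_{conj},K^{-1/2}\}$, and let $\rho\le\min\{r_{inj},\ell/8\}$. Then $b\le C\rho/\ell$ for $t<\rho$, and
$$
 F_b(\phi)\le C\rho^2\big(\ell^{-2}\|\nabla\phi\|^2+\|\nabla^2\phi\|^2\big).
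$$
\end{lemma}

\begin{proof}
For $n=1$ we have $b=0$, so let $n\ge2$. Fix a unit speed geodesic $\gamma$ and a parallel orthonormal frame of $\dot\gamma^\perp$. Let $Y$ be the matrix Jacobi field with $Y(-\ell/2)=0$ and $Y'(-\ell/2)=I$. It is invertible on $(-\ell/2,\ell/2)$. By the Riccati equation, $f=\log\det Y$ satisfies
$$
 f''+\frac{(f')^2}{n-1}\le K\le\ell^{-2} .
$$
Suppose that $|f'|>8(n-1)/\ell$ at a point of $[-\ell/4,\ell/4]$. Then $(1/f')'\ge\frac1{2(n-1)}$ as long as $|f'|$ stays this large, so $f'$ blows up within time less than $\ell/4$, forward or backward. This is impossible. Hence $q=\ell^{-2}-f''$ satisfies
$$
 q\ge0,\qquad\int_{-\ell/4}^{\ell/4}q\le C/\ell .
$$

Let $s\in I_0=[-\ell/8,\ell/8]$ and $0<t<\rho$. The Jacobi field that vanishes at $s$ with derivative $I$ takes the value
$Y(s+t)\big(\int_s^{s+t}(Y^TY)^{-1}\big)Y(s)^T$ at $s+t$. By the concavity of $\log\det$ and integration by parts,
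$$
 \log J(\gamma(s),\dot\gamma(s),t)\ge f(s)+f(s+t)-\frac2t\int_s^{s+t}f
 =\int_s^{s+t}\frac{(r-s)(s+t-r)}t\,f''(r)\,dr .
$$
Since $1-J\le-\log J$, it follows that
$$
 b_s:=b(\gamma(s),\dot\gamma(s),t)\le\frac t4\int_s^{s+t}q .
$$
Therefore $b_s\le C\rho/\ell$ and $\int_{I_0}b_s\,ds\le C\rho^2/\ell$. Now apply the inequality
$\sup_{I_0}|g|^2\le C\int_{I_0}(\ell^{-1}|g|^2+\ell|g'|^2)$ to $g(s)=\nabla_{\dot\gamma(s)}\phi$, for smooth $\phi$. We obtain
$$
 \int_{I_0}b_s|\nabla_{\dot\gamma}\phi|^2\,ds\le C\rho^2\int_{I_0}\big(\ell^{-2}|\nabla_{\dot\gamma}\phi|^2+|\nabla^2_{\dot\gamma,\dot\gamma}\phi|^2\big)\,ds .
$$
Integrate this over the initial data of $\gamma$, use Liouville's theorem, and average over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The upper bound is Proposition \ref{p:upper}. If $\omega+K\rho^2\ge c$, the lower bound follows from $\til\la_k\ge0$. So we may assume that $\omega+K\rho^2$ is small.

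In case (a), \eqref{e:beta} gives $\beta_b\le\eta(\rho)+CK\rho^2$. By \eqref{e:Db}, Proposition \ref{p:lower} applies with $C_1=0$. In case (b), the proposition applies by Lemma \ref{l:conj} with $\ell=\min\{r_{conj},K^{-1/2}\}$; if this number is infinite, we let $\ell\to\infty$. In both cases $\til\la_k\ge\la_k(D_{1-b})$, and \eqref{e:eigenbound} completes the proof.
\end{proof}

\subsection{Non-collapsed manifolds}

In this subsection $M$ is as in Theorem \ref{t:noncollapsed}, and constants may depend on $n,K,K_E,d_0,v_0$. The Bishop--Gromov inequality gives
\begin{equation}\label{e:ahlfors}
 cr^n\le\vol B_r(x)\le Cr^n\qquad\text{for }r\le1 .
\end{equation}
There is also a uniform Sobolev inequality $\|g\|_{L^p}\le C\|g\|_{H^1}$ for functions, with some $p=p(n)>2$; see \cite[Chapter 3]{He}. The next lemma is a standard consequence of the structure theory of Ricci limit spaces.

\begin{lemma}\label{l:bad}
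For every $\zeta>0$ there are $C_\zeta,\rho_\zeta>0$ such that the set $Z_\zeta=\{\beta_b>\zeta\}$ has volume at most $C_\zeta\rho^2$ whenever $\rho<\rho_\zeta$.
\end{lemma}

\begin{proof}
For $n=1$ the set is empty for small $\rho$, so let $n\ge2$. Call $B_s(x)$ \emph{$\epsilon$-symmetric} if it is within Gromov--Hausdorff distance $\epsilon s$ of the $s$-ball about a vertex of a metric cone of the form $\R^{n-1}\times C(Y)$. We use the following case of \cite[Theorem 1.7]{CJN}. If $\Ric\ge-(n-1)$ and $\vol B_1(z)\ge v$, then the points $x\in B_1(z)$ for which no ball $B_s(x)$ with $\rho\le s<1$ is $\epsilon$-symmetric form a set of volume at most $C(n,v,\epsilon)\rho^2$.

The only cone of this form that occurs as a tangent cone of a non-collapsed Ricci limit is $\R^n$, and volume is continuous under non-collapsed limits \cite[Theorems 6.2 and 5.9]{CC}. By compactness and the Bishop--Gromov inequality, there is therefore $\epsilon\in(0,1)$, depending only on $\zeta$, $n$ and the lower constant in \eqref{e:ahlfors}, with the following property. If $\Ric\ge-\epsilon$ and $B_s(x)$ is $\epsilon$-symmetric with $s<1$, then $\vol B_r(x)\ge(1-\zeta/2)\nu_nr^n$ for all $r\le s$.

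Enlarge the metric by a fixed factor so that $\Ric\ge-\epsilon$. This preserves the lower bound in \eqref{e:ahlfors}. Cover $M$ by a bounded number of unit balls and apply \eqref{e:beta}.
\end{proof}

\begin{lemma}\label{l:coercive}
For small $\rho$, every bounded section $u$ satisfies $D_1(u)\le C\big(D_J(u)+\|u\|_{L^\infty}^2\big)$.
\end{lemma}

\begin{proof}
Fix a small $\zeta=\zeta(n)$. Write $b=b'+b''$, where $b''$ is the restriction of $b$ to the geodesic segments with an endpoint in $Z_\zeta$. By Liouville's theorem and Lemma \ref{l:bad},
$$
 D_{b''}(u)\le C\rho^{-2}\vol(Z_\zeta)\|u\|_{L^\infty}^2\le C\|u\|_{L^\infty}^2 .
$$
The function $b'$ is symmetric and $\beta_{b'}\le\zeta$. So Proposition \ref{p:lower} gives, with $s=C_*\rho^2$,
$$
 \tfrac12\langle G_su,u\rangle-C\|u\|^2\le D_{1-b'}(u)\le D_J(u)+D_{b''}(u).
$$
Finally, let $\phi=(1+s\Delta)^{-1}u$. By \eqref{e:D1a},
$D_1(u)\le2\|\nabla\phi\|^2+C\rho^{-2}\|s\Delta\phi\|^2\le C\langle G_su,u\rangle$.
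\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noncollapsed}]
Fix $\Lambda\ge1$ with $\Lambda_0^2/\Lambda\le\delta/2$, and let $G=G_{1/\Lambda}$, so that $0\le G\le\Lambda$. Constants may now depend on $\Lambda$. By Proposition \ref{p:upper} and \eqref{e:G}, it suffices to prove for small $\rho$ that
\begin{equation}\label{e:goal}
 D_J(u)\ge\langle Gu,u\rangle-\delta/2\qquad\text{whenever }\|u\|=1 .
\end{equation}
We may assume that $D_J(u)\le\Lambda$.

We first replace $u$ by a bounded section. The function $f=|u|$ satisfies $|f(x)-f(y)|\le|\Gamma_{xy}(u)|$. Let $g(x)$ be the mean of $f(y)$ with respect to the weight $(1-d(x,y)/\rho)_+$. By \eqref{e:ahlfors}, for almost every $x$,
$$
 |g(x)-f(x)|^2+\rho^2|\nabla g(x)|^2\le C\rho^{-n}\int_{B_\rho(x)}|f(y)-f(x)|^2\,dy .
$$
Hence $\|f-g\|\le C\rho$ and $\|g\|_{L^p}\le C\|g\|_{H^1}\le C$. For $L\ge1$, put $u'=u\min\{1,L/|u|\}$. Then
$$
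 \|u-u'\|=\|(f-L)_+\|\le C\rho+CL^{1-p/2}.
$$
Fix $L$ so large that $\langle Gu',u'\rangle\ge\langle Gu,u\rangle-\delta/4$ for all small $\rho$. The radial retraction onto a ball is $1$-Lipschitz and commutes with linear isometries, so $D_J(u')\le D_J(u)$. Lemma \ref{l:coercive} then gives $D_1(u')\le CL^2$.

Let $\phi=(1+\Delta/\Lambda)^{-1}u'$. By Lemma \ref{l:bochner}, $\|\nabla\phi\|+\|\nabla^2\phi\|\le C$. Kato's inequality and the Sobolev inequality give $\|\nabla\phi\|_{L^p}\le C$. For any $\zeta>0$ and $\rho<\rho_\zeta$, \eqref{e:Db} and H\"older's inequality yield
$$
 D_b(\phi)\le C\zeta+C(C_\zeta\rho^2)^{1-2/p}+C\rho^2 .
$$
Thus $D_b(\phi)\to0$ uniformly as $\rho\to0$. Using $D_{1-b}(u'-\phi)\ge0$ and Lemma \ref{l:D1}, we obtain
\begin{align*}
 D_J(u)\ge D_{1-b}(u')&\ge2\Re D_1(u',\phi)-2\Re D_b(u',\phi)-D_1(\phi)\\
 &\ge2\Re\langle u',\Delta\phi\rangle-\|\nabla\phi\|^2-CD_1(u')^{1/2}\big(\rho+D_b(\phi)^{1/2}\big).
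\end{align*}
Here $\langle u',\Delta\phi\rangle=\langle Gu',u'\rangle\ge\|\nabla\phi\|^2$, and the last term tends to zero uniformly. This proves \eqref{e:goal}.
\end{proof}

\section{The graph connection Laplacian}\label{sec:graph}

We now prove Theorem \ref{t:graph} and work under its hypotheses. Put
$$
 \tau=\ep/\rho,\qquad\delta=\tau^\alpha+K_M\rho^2 .
$$
By the Rauch comparison theorem, on $B_{2\rho}(z)$ the map $\exp_z^{-1}$ distorts lengths and volumes by factors $1+O(K_M\rho^2)$. We choose $c_n$ so that these factors lie in $[\frac12,2]$.

Define $T:M\to M$ by $Tx=x_i$ for $x\in V_i$. In the spirit of \cite{BIK2}, we use $T$ to transfer the graph energy to $L^2(M,E)$. Let
\begin{align*}
 \widehat D(u)&=\iint W\big(d(Tx,Ty)\big)\,\big|P_{Tx,x}u(x)-P_{Tx,Ty}P_{Ty,y}u(y)\big|^2\,dx\,dy,\\
 D^T(u)&=\iint W\big(d(Tx,Ty)\big)\,|\Gamma_{xy}(u)|^2\,dx\,dy .
\end{align*}

\begin{lemma}\label{l:transfer}
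For $k\le N\operatorname{rank}E$ and $u\in L^2$,
\begin{gather}
 \min\{\til\la_k(\Gamma),c\rho^{-2}\}\le\la_k(\widehat D)\le\til\la_k(\Gamma)\le C\rho^{-2},\label{e:transfer1}\\
 |\widehat D(u)-D^T(u)|\le\tau^2D^T(u)+CK_E^2\rho^2\|u\|^2 .\label{e:transfer2}
\end{gather}
\end{lemma}

\begin{proof}
On $V_i$, write $P_{x_ix}u(x)=\bar u(x_i)+u^\perp(x)$, where $u^\perp$ has mean zero. This decomposition is orthogonal. Expanding the square gives
$$
 \widehat D(u)=\sum_i\mu_i\big\langle\Delta_\Gamma\bar u(x_i),\bar u(x_i)\big\rangle+\sum_i\deg_i\int_{V_i}|u^\perp|^2,
 \qquad\deg_i=2\sum_jW\big(d(x_i,x_j)\big)\mu_j .
$$
Volume comparison gives $c\rho^{-2}\le\deg_i\le C\rho^{-2}$, and $\|\Delta_\Gamma\|\le2\max_i\deg_i$. This proves \eqref{e:transfer1}.

By \cite[Lemma 4.1]{BIKL}, if $d(Tx,Ty)<\rho$, then
$$
 \|P_{x,Tx}P_{Tx,Ty}P_{Ty,y}-P_{xy}\|\le2K_E(\rho+2\ep)\ep .
$$
Hence $|\widehat D(u)^{1/2}-D^T(u)^{1/2}|\le CK_E\ep\|u\|$. Since $\ep=\tau\rho$, Young's inequality gives \eqref{e:transfer2}.
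\end{proof}

We also need a standard comparison estimate. Let $\Pi_{zx}$ denote the Levi-Civita parallel transport from $x$ to $z$. Suppose that $d(z,x)\le\rho/5$ and $d(z,y)\le3\rho/2$, and put $\mathbf x=\exp_z^{-1}x$, $\mathbf y=\exp_z^{-1}y$. Then
\begin{equation}\label{e:normal}
 \big|\Pi_{zx}\exp_x^{-1}y-(\mathbf y-\mathbf x)\big|\le CK_M\rho^3,\qquad
 \big|d(x,y)-|\mathbf y-\mathbf x|\big|\le CK_M\rho^3 .
\end{equation}
Indeed, $-\exp_x^{-1}y$ is the gradient of $\frac12d(\cdot,y)^2$ at $x$. The Hessian of this function differs from the metric by $O(K_M\rho^2)$. Integrating along the segment $[zx]$ gives the first inequality, and the second follows from it.

The exponent $2n/(n+1)$ comes from the following Euclidean lemma. Its proof adapts the smoothing argument used for lattice points \cite{Hl} and distance sets \cite{Fa}.

\begin{lemma}\label{l:fourier}
Let $n\ge2$, $\alpha=\frac{2n}{n+1}$ and $0<\tau^\alpha\le\delta\le\frac14$. Let $T:\R^n\to\R^n$ be a Borel map with $|Tx-x|\le\tau$. For a real Borel function $f$ with $|f|\le1$ and support in $\{|x|\le2\}$, put $\sigma_f=T_*(f\,dx)-f\,dx$. If a Borel function $\chi$ satisfies
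$\one_{|x-y|<1-\delta}\le\chi(x,y)\le\one_{|x-y|\le1+\delta}$, then for any two such functions $f,g$,
$$
 \Big|\iint\chi\,d\sigma_f\,d\sigma_g\Big|\le C\delta .
$$
\end{lemma}

\begin{proof}
Fix a smooth radial probability density $\psi$ supported in the unit ball, and let $\psi_r=r^{-n}\psi(\cdot/r)$. Note that $\widehat\psi\ge\cos1$ on the unit ball. For $L\ge1$,
$$
 \sigma_f*\psi_{1/L}(y)=\int f(x)\big(\psi_{1/L}(y-Tx)-\psi_{1/L}(y-x)\big)\,dx .
$$
If $\tau L\le1$, the integrand is at most $C\tau L^{n+1}\one_{|y-x|\le2/L}|f(x)|$. So both the $L^1$- and the $L^\infty$-norm of this function are at most $C\tau L$. If $\tau L\ge1$, only points with $|y-x|\le2\tau$ contribute. Then the $L^1$-norm is at most $C$ and the $L^\infty$-norm is at most $C(\tau L)^n$. Since $\alpha\le2$, Plancherel's theorem gives in both cases
$$
 \int_{|\xi|\le L}|\widehat\sigma_f|^2\,d\xi\le C\big((\tau L)^\alpha+(\tau L)^n\big).
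$$

Let $k_\pm=\one_{\{|x|<1\pm2\delta\}}*\psi_\delta$. The decay of the Fourier transform of a ball gives
$|\widehat k_\pm(\xi)|\le C(1+|\xi|)^{-(n+1)/2}(1+\delta|\xi|)^{-n}$. Summing over $L=1,2,4,\dots$ and using $\alpha<\frac{n+1}2$, we get
\begin{equation}\label{e:dyadic}
\begin{aligned}
 \Big|\iint k_\pm(x-y)\,d\sigma_f\,d\sigma_g\Big|
 &\le C\sum_L\frac{(\tau L)^\alpha+(\tau L)^n}{L^{(n+1)/2}(1+\delta L)^n}\\
 &\le C\big(\tau^\alpha+\tau^n\delta^{-(n-1)/2}\big)\le C\delta .
\end{aligned}
\end{equation}

It remains to estimate the contribution of $\chi-k_-$, which lies between $0$ and $k_+-k_-$. Let $e$ be the indicator function of $\{|x|\le2\}$. Then $|\sigma_f|,|\sigma_g|\le\sigma_e+2e\,dx$. Integrate $k_+-k_-$ against the square of this measure. The term with $\sigma_e\otimes\sigma_e$ is $O(\delta)$ by \eqref{e:dyadic}. The other terms are at most $C\|k_+-k_-\|_{L^1}\le C\delta$.
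\end{proof}

For the cutoff weight, let $\overline D_1=D_1$. For the averaged weight, let $\overline D_1$ be the mean of the forms $D_1$ constructed with the radii $r\in[\rho/2,\rho]$. In both cases $\overline D_1$ satisfies \eqref{e:D1a} and \eqref{e:D1c}.

\begin{proposition}\label{p:graph}
If $\tau$ is less than a constant $\tau_n>0$, then for $\phi\in H^2$, $h\in L^2$ and $u=\phi+h$,
$$
 |D^T(u)-\overline D_1(u)|\le C\Big(\delta\|\nabla\phi\|^2+\rho^2\|\nabla^2\phi\|^2
 +\frac\tau\rho\|\nabla\phi\|\|h\|+\frac{\tau+K_M\rho^2}{\rho^2}\|h\|^2\Big).
$$
\end{proposition}

\begin{proof}
We may assume that $\phi$ is smooth and $\tau\le1/100$. Consider first the cutoff weight. By \eqref{e:D1a},
$$
 |D_J(u)-D_1(u)|\le CK_M\rho^2\big(\|\nabla\phi\|^2+\rho^{-2}\|h\|^2\big),
$$
so it suffices to compare $D^T$ with $D_J$. Let $\chi(x,y)=\one_{d(x,y)<\rho}$, and define
\begin{align*}
 b_1(x,y)&=\chi(Tx,y)-\chi(x,y),\\
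 b_2(x,y)&=\chi(Tx,Ty)-\chi(Tx,y)-\chi(x,Ty)+\chi(x,y).
\end{align*}
Since $|\Gamma_{xy}(u)|$ is symmetric in $x$ and $y$,
$$
 D^T(u)-D_J(u)=\kappa_\rho\iint(2b_1+b_2)\,|\Gamma_{xy}(u)|^2\,dx\,dy .
$$

\emph{Step 1: linearization.} Both $b_1$ and $b_2$ are supported in the shell $\mathcal A=\{|d(x,y)-\rho|\le2\ep\}$. Put $v=\exp_x^{-1}y$. Polar coordinates and \eqref{e:taylor} give
\begin{gather*}
 \kappa_\rho\iint_{\mathcal A}|\nabla_v\phi(x)|^2\le C\tau\|\nabla\phi\|^2,\\
 \kappa_\rho\iint_{\mathcal A}|\Gamma_{xy}(u)+\nabla_v\phi(x)|^2\le C\tau\big(\rho^2\|\nabla^2\phi\|^2+\rho^{-2}\|h\|^2\big).
\end{gather*}
By the Cauchy--Schwarz inequality, replacing $|\Gamma_{xy}(u)|^2$ with $|\nabla_v\phi(x)|^2$ produces an admissible error. Here we use
\begin{equation}\label{e:young}
 \tau\rho\|\nabla\phi\|\|\nabla^2\phi\|\le\delta\|\nabla\phi\|^2+\rho^2\|\nabla^2\phi\|^2 .
\end{equation}
Let $S$ be the symmetric tensor with $S(v,v)=|\nabla_v\phi|^2$. It remains to estimate
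$$
 \int_M\langle2\Theta_1+\Theta_2,S\rangle,\qquad\text{where}\quad
 \Theta_j(x)=\kappa_\rho\int b_j(x,y)\,v\otimes v\,dy .
$$
Note that $|\Theta_j|\le C\tau$. For $n=1$ this finishes the proof for the cutoff weight.

\emph{Step 2: the tensor $\Theta_1$.} Let $w=\exp_x^{-1}Tx$. By \eqref{e:normal} with $z=x$ and the Jacobian estimate, $\Theta_1(x)$ differs by $O(K_M\rho^2)$ from
$$
 \kappa_\rho\Big(\int_{|v-w|<\rho}-\int_{|v|<\rho}\Big)v\otimes v\,dv=\kappa_\rho\nu_n\rho^n\,w\otimes w .
$$
Hence $|\Theta_1|\le C(\tau^2+K_M\rho^2)\le C\delta$.

\emph{Step 3: the tensor $\Theta_2$.} This tensor is small only on average. Let $r=\rho/10$ and $V(x)=\vol B_r(x)$. Then
$$
 \int_M\langle\Theta_2,S\rangle=\int_M\int_{B_r(z)}V(x)^{-1}\langle\Theta_2(x),S(x)\rangle\,dx\,dz .
$$
Integrating $\nabla S$ along geodesics and using Liouville's theorem, we get
$$
 \iint_{d(x,z)<r}|S(x)-\Pi_{xz}S(z)|\le C\rho^{n+1}\|\nabla S\|_{L^1}\le C\rho^{n+1}\|\nabla\phi\|\|\nabla^2\phi\| .
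$$
Since $|\Theta_2|\le C\tau$, we may replace $S(x)$ by $\Pi_{xz}S(z)$ at a cost covered by \eqref{e:young}. By \eqref{e:normal}, the inner integral then equals
$$
 \kappa_\rho\int_{B_r(z)}\int_{B_{6\rho/5}(z)}V(x)^{-1}\,b_2(x,y)\,S(z)(\mathbf y-\mathbf x,\mathbf y-\mathbf x)\,dy\,dx
 +O\big(K_M\rho^2|S(z)|\big).
$$
Pass to the coordinates $\mathbf x/\rho$ and $\mathbf y/\rho$, and expand the quadratic form into monomials. The double integral, including the factor $\kappa_\rho$, becomes a sum of at most $C$ terms of the form $\iint b_2\,f(x)g(y)$, each with a coefficient at most $C|S(z)|$. Here $|f|,|g|\le1$, and $f,g$ are supported in the balls of radii $1/10$ and $6/5$. The Jacobians and $V^{-1}$ are absorbed into $f$ and $g$.

By the definition of $b_2$, each such term equals $\iint\chi\,d\sigma_f\,d\sigma_g$. In these coordinates $T$ moves points by at most $2\tau$. By \eqref{e:normal}, $\chi$ agrees with $\one_{|x-y|<1}$ at the relevant pairs, unless $\big||x-y|-1\big|\le CK_M\rho^2$. Extend $T$ by the identity and $\chi$ by $\one_{|x-y|<1}$. Lemma \ref{l:fourier}, with $2\tau$ and $C\delta$ in place of $\tau$ and $\delta$, bounds each term by $C\delta$. Since $\int_M|S|\le\|\nabla\phi\|^2$, this finishes the proof for the cutoff weight.

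\emph{Step 4: the averaged weight.} Apply the initial reduction and Steps 1 and 2 with each radius in $[\rho/2,\rho]$, and take the mean. In the mean of $\Theta_2$, the kernel $\kappa_\rho b_2$ is replaced by the mixed difference of $W\circ d$. Put $k(v)=W(|v|)$ and $v'=\exp_x^{-1}Ty$. The function $k$ is $C\rho^{-n-3}$-Lipschitz. So by \eqref{e:normal}, this mixed difference equals
$$
 k(v'-w)-k(v-w)-k(v')+k(v)+O(\rho^{-n}K_M),
$$
where $|w|\le\ep$ and $|v'-v|\le2\ep$. Away from the spheres of radii $\rho/2$ and $\rho$, we have $|\nabla^2k|\le C\rho^{-n-4}$. The sum of the first four terms is therefore $O(\tau\rho^{-n-2})$ within distance $3\ep$ of these spheres, and $O(\tau^2\rho^{-n-2})$ elsewhere. Integrating in $y$ shows that the mean of $\Theta_2$ is pointwise at most $C(\tau^2+K_M\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Let $\mathcal R=\delta\la_k+\rho^2(\la_k^2+K_E^2)$. We claim that $|\la_k(D^T)-\la_k|\le C\mathcal R$.

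Suppose first that $\tau\ge c$. The kernel of $D^T$ is at most $C\kappa_\rho\one_{d(x,y)<3\rho/2}$. So Proposition \ref{p:upper}, with radius $3\rho/2$, gives $0\le\la_k(D^T)\le C\la_k$, and the claim follows.

Now let $\tau$ be small. For the upper bound, apply Proposition \ref{p:graph} with $h=0$ on the span of the first $k$ eigensections of $\Delta$, and use \eqref{e:D1a} and Lemma \ref{l:bochner}. For the lower bound, combine Proposition \ref{p:graph} with \eqref{e:D1c}. This fixes the constant $C_0$ in \eqref{e:criterion}, and hence $\eta_0$. We have
$$
 C\tau\rho^{-1}\|\nabla\phi\|\|h\|\le\tfrac12\eta_0\rho^{-2}\|h\|^2+C^2\eta_0^{-1}\tau^2\|\nabla\phi\|^2 .
$$
So \eqref{e:criterion} holds with $\omega=C\delta$, once $\tau$ and $c_n$ are small. Lemma \ref{l:criterion} proves the claim.

By \eqref{e:transfer2}, we also have $|\la_k(\widehat D)-\la_k|\le C\mathcal R$. If $\la_k(\widehat D)<c\rho^{-2}$, then $\la_k(\widehat D)=\til\la_k(\Gamma)$ by \eqref{e:transfer1}. Otherwise $\la_k+C\mathcal R\ge c\rho^{-2}$, which forces $\rho^{-2}\le C\mathcal R$. In that case \eqref{e:transfer1} gives $0\le\til\la_k(\Gamma)-\la_k(\widehat D)\le C\mathcal R$.
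\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

\begin{proposition}\label{p:expansion}
Fix $M,E,\nabla$ and an eigenvalue $\la$ of $\Delta$ with eigenspace $V$. As $\rho\to0$, the numbers $\rho^{-2}(\la-\til\la_k)$ with $\la_k=\la$ converge to the eigenvalues of the following quadratic form on $V$:
$$
 \mathcal B(\phi)=\frac{n(n+2)}{12(n+4)}\int_{SM}\Big(|\nabla^2_{\theta,\theta}\phi|^2+2\Ric(\theta,\theta)|\nabla_\theta\phi|^2\Big).
$$
\end{proposition}

\begin{proof}
In this proof the implied constants depend on all the data. Let $\phi\in V$ be a unit section. We have
$$
 J=1-\tfrac16t^2\Ric(\theta,\theta)+O(t^3),\qquad
 m(\xi)=n\xi^2-\tfrac{n(n+2)}{12(n+4)}\rho^2\xi^4+O(\rho^4\xi^6).
$$
Hence $D_J(\phi)=\la-\rho^2\mathcal B(\phi)+O(\rho^3)$. In the Taylor expansion of $\Delta^\rho\phi$ the odd terms integrate to zero, so $\|(\Delta^\rho-\la)\phi\|=O(\rho^2)$.

By Theorem \ref{t:main}, for small $\rho$ the spectrum of $\Delta^\rho$ in a fixed small neighborhood of $\la$ consists of the $\dim V$ eigenvalues in question. Let $\mathcal P$ be the corresponding spectral projection. Then $\|\phi-\mathcal P\phi\|=O(\rho^2)$, and
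$$
 \langle(\Delta^\rho-\la)\mathcal P\phi,\mathcal P\phi\rangle=\langle(\Delta^\rho-\la)\phi,\phi\rangle+O(\rho^4)=-\rho^2\mathcal B(\phi)+O(\rho^3).
$$
Since $\mathcal P|_V$ is almost an isometry onto the range of $\mathcal P$, the min-max principle completes the proof.
\end{proof}

\subsection*{Examples for Theorems \ref{t:main} and \ref{t:noncollapsed}}

(1) On a flat torus with the trivial bundle, $\mathcal B(\phi)=\frac{\la^2}{4(n+4)}\|\phi\|^2$. So the term $\rho^2\la_k^2$ is necessary.

(2) Let $n\ge3$, and let $M$ be the product of a long circle and a closed $(n-1)$-manifold of constant curvature $\pm1$, with the trivial bundle. The first positive eigenvalue $\la$ comes from the circle and is arbitrarily small. On its eigenspace,
$$
 \mathcal B(\phi)=\Big(\frac{\la^2}{4(n+4)}\pm\frac{(n-1)(n-2)\la}{6(n+4)}\Big)\|\phi\|^2 .
$$
For positive curvature, $K=0$ and $\omega\asymp\rho^2$ in both (a) and (b). For negative curvature, $\omega=0$ for small $\rho$. So the terms $\omega\la_k$ and $K\rho^2\la_k$ are both necessary.

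(3) Let $M=(\R/2\pi\Z)^n$ with $n\ge2$, let $E=M\times\mathbb C^2$, and for a positive integer $j$ let
$$
 \nabla=d+\frac1j\begin{pmatrix}0&-e^{-ijx_1}\\ e^{ijx_1}&0\end{pmatrix}dx_2 .
$$
Then $R_{12}$ is unitary and $K_E=1$. Constant test sections give $\la_1\le j^{-2}$. For a unit first eigensection $\phi$, \eqref{e:bochner} gives $\|\Sigma\|^2\ge\frac12-Cj^{-2}$. Hence $\mathcal B(\phi)\ge c\|\Sigma\|^2$ stays bounded away from zero, while $\la_1\to0$ as $j\to\infty$. So the term $K_E^2\rho^2$ is necessary.

(4) Let $n\ge2$, take the trivial bundle over a flat torus, and shrink one circle factor to a point. For fixed $\rho$ we have $\|\Delta^\rho\|\to0$, while $\la_2>0$ is eventually constant. So Theorem \ref{t:noncollapsed} fails without the volume bound.

\subsection*{Examples for Theorem \ref{t:graph}}

Let $M=(\R/2\pi\Z)^n$, and equip the trivial line bundle with $\nabla=d+\frac i4dx_1$. Then $K_M=K_E=0$ and $\la_1=1/16$. Fix $a\in(0,\frac12]$ and $s>0$. For a large integer $j$, put $\rho=s/j$ and $\ep=2a/j$, so that $\tau=2a/s$.

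The inverse of the map $x_1\mapsto x_1+\frac aj\sin jx_1$ moves points by at most $a/j$. It pushes the volume forward to $(1+a\cos jx_1)\,dx$. Composing it with rounding to a fine grid gives an $\ep$-discretization $\Gamma$. As the mesh tends to zero, the Rayleigh quotient of the constant section tends to
$$
 \int_{\R^n}W(|v|)\,|1-e^{iv_1/4}|^2\Big(1+\frac{a^2}2\cos jv_1\Big)dv .
$$
Let $W_1$ be the weight with $\rho=1$. For sufficiently fine grids, it follows that
$$
 \limsup_{j\to\infty}\til\la_1(\Gamma)\le\la_1\Big(1+\frac{a^2}2I(s)\Big),\qquad
 I(s)=\int_{\R^n}W_1(|v|)\,v_1^2\cos(sv_1)\,dv .
$$
The function $I$ is the Fourier transform of a nonzero integrable function of $v_1$ that is continuous at $0$ and vanishes there. By Fourier inversion, $I$ cannot be nonnegative. Fixing $s$ with $I(s)<0$ and letting $a\to0$ shows that $\alpha\le2$ for both weights.

For the cutoff weight, the asymptotics of Bessel functions give $I(s)\le-cs^{-(n+1)/2}$ along a sequence $s\to\infty$. Taking $a=\frac12$ shows that $\alpha\le\frac{n+1}2$.

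\end{document}
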